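\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short solution of the polynomial moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper contains a short, self-contained proof of the theorem of Pakovich and
Muzychuk which describes the polynomials $q(z)$ orthogonal on a segment $[a,b]$ to
every power of a polynomial $P(z)$. The proof is an induction on the degree of
$Q(z)=\int q(z)\,dz$. We construct a compositional right factor $W(z)$ of $P(z)$ with
$W(a)=W(b)$, a power of which cancels the leading term of $Q(z)$.
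\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the ``polynomial moment problem'': {\it given a complex
polynomial $P(z)$ and two different points $a,b\in\C$, find all $q(z)\in\C[z]$ for which}
\begin{equation}\label{mom}
\int_a^b P^i(z)q(z)\,dz=0,\qquad i=0,1,2,\dots
\end{equation}

The question is due to Briskin, Fran\c{c}oise, and Yomdin (see e.g.\ \cite{bfy}). It
comes from the center problem for the Abel equation $y'=P'(z)y^2+q(z)y^3$, of which
\eqref{mom} is an infinitesimal version. An account of this connection is given in
\cite{bry}.

Let $Q(z)$ be a primitive of $q(z)$. Suppose that
\begin{equation}\label{red}
P(z)=\tilde P(W(z)),\qquad Q(z)=\tilde Q(W(z)),\qquad W(a)=W(b)
\end{equation}
for some polynomials $\tilde P,\tilde Q,W$. Then the substitution $w=W(z)$ turns each
integral in \eqref{mom} into the integral of a polynomial over a closed path, so $q$ is
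a solution. Such solutions are called {\it reducible}. There are no other non-zero
solutions if $a,b$ are not critical points of $P$ (\cite{c}, \cite{pp}), or if $P$ is
indecomposable (\cite{pa2}). In general, however, a sum of reducible solutions need not
be reducible (\cite{pa1}). Pakovich and Muzychuk settled the problem by showing that
these sums exhaust the solutions.

\begin{theorem}[\cite{pm}]\label{main}
Let $P,q\in\C[z]$, $q\neq0$, and $a\neq b$. Then \eqref{mom} holds if and only if
$Q=\int q\,dz$ is a finite sum of polynomials $Q_j$ for which there are
$\tilde P_j,\tilde Q_j,W_j\in\C[z]$ with
$$
P(z)=\tilde P_j(W_j(z)),\qquad Q_j(z)=\tilde Q_j(W_j(z)),\qquad W_j(a)=W_j(b).
$$
\end{theorem}

The proof in \cite{pm} has four stages. First, Cauchy type integrals along a plane tree
convert \eqref{mom} into an equivalent system of linear relations between the branches
of $Q(P^{-1}(t))$. Second, a topological lemma from \cite{pp} locates the branches
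attached to $a$ and $b$. Third, the rational invariant subspaces of a permutation group
with a full cycle are classified. This stage quotes the theory of Schur rings, and above
all Muzychuk's description \cite{mu} of the rational Schur rings over cyclic groups.
Finally, an induction is run over the decompositions of $P$. We know of no other
complete proof. The refinement \cite{pa3} and the papers \cite{abm}, \cite{gp} on
zero-dimensional Abelian integrals all build on the results of \cite{pm}.

Here we derive Theorem \ref{main} from two independent statements. By a {\it relation}
of $Q$ we mean a linear relation with integer coefficients between the branches of
$Q(P^{-1}(t))$.

\begin{itemize}
\item[(A)] If $Q'$ solves \eqref{mom} and $Q(a)=0$, then {\it every} polynomial which
satisfies the relations of $Q$ takes equal values at $a$ and $b$.
\item[(B)] For {\it any} non-constant $P$ and $Q$ there is a decomposition
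$P=\tilde P(W)$ such that $W$ satisfies the relations of $Q$ and $\deg W$ divides
$\deg Q$.
\end{itemize}

Together they allow us to lower the degree of a solution by subtracting a reducible one.
Because (A) is applied to $W$, we need only a necessary condition for \eqref{mom}, and
this is obtained from partial fractions. The tree, the topological lemma, L\"uroth's
theorem, and the induction over decompositions all disappear. Statement (B) rests on a
form of Muzychuk's theorem, which we prove directly in half a page. No result of the
papers cited above is assumed. Beyond linear algebra and elementary complex analysis, we
use only basic Galois theory and the irreducibility of the cyclotomic polynomials. The
origins of the individual steps are indicated where they occur.

The second section fixes the notation and proves (A). The third section, which does not
involve $P$ or $Q$, deals with functions on cyclic groups and with permutation groups. In
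the fourth section we prove (B) and Theorem \ref{main}.

\section{Preliminaries}

\subsection{Relations between branches}
If $P$ is constant, then \eqref{mom} says only that $Q(a)=Q(b)$, and the theorem holds
with $W=Q$. So let $n=\deg P\geq1$. Multiplying $P$ by a constant, we assume that it is
monic. Set $\Z_n=\Z/n\Z$ and $\eps=e^{2\pi\sqrt{-1}/n}$. The coordinates in $\C^n$ are
indexed by $\Z_n$, and functions on $\Z_n$ are also regarded as periodic functions on
$\Z$. The vectors
$$
w_k=(\eps^{jk})_{j\in\Z_n},\qquad k\in\Z_n,
$$
form a basis of $\C^n$ which is orthogonal for the standard Hermitian product.

Near infinity the function $u=P(z)^{1/n}=z+O(1)$ has an inverse $z=\varphi(u)=u+O(1)$,
given by a convergent Laurent series. Put $t=u^n$. The $n$ distinct series
$$
z_j=\varphi(\eps^ju),\qquad j\in\Z_n,
$$
are the roots of $P(z)-t$. Let $G_P$ be the Galois group of $\C(z_0,\dots,z_{n-1})$ over
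$\C(t)$, viewed as a group of permutations of $\Z_n$. The substitution $u\mapsto\eps u$
shows that $G_P$ contains the cycle $j\mapsto j+1$.

If $R$ is a polynomial of degree $m$, then
\begin{equation}\label{exp}
R(z_0)=\sum_{k\leq m}r_ku^k,\quad r_m\neq0,\qquad\text{and}\qquad
\bigl(R(z_j)\bigr)_{j\in\Z_n}=\sum_{k\leq m}r_ku^k\,w_k.
\end{equation}
We call the integers $k$ with $r_k\neq0$ the {\it exponents} of $R$. The largest exponent
of $R$ is its degree, and the only exponent of $P$ is $n$.

A {\it relation} of $R$ is a vector $v\in\Z^n$ such that $\sum_jv_jR(z_j)=0$. The set
$L(R)$ of all relations of $R$ is clearly $G_P$-invariant. Writing
$v\cdot w$ for the standard bilinear product, we see from \eqref{exp} that
\begin{equation}\label{crit}
v\in L(R)\iff v\cdot w_k=0\ \text{ for every exponent $k$ of $R$}.
\end{equation}

\subsection{Values at the points $a$ and $b$}
The following proposition is statement (A). Equality \eqref{loc} in its proof is known
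(see \cite{pa2}, \cite{pry}, \cite{pp}), and so is the idea of reading it off the
logarithmic branching of an integral (\cite{pry}). The concluding passage to the limit is
made in \cite[Section 2]{pm} for $R=Q$.

\begin{proposition}\label{A}
Suppose that $q=Q'$ satisfies \eqref{mom} and $Q(a)=0$. Then $R(a)=R(b)$ for every
polynomial $R$ with $L(Q)\subseteq L(R)$.
\end{proposition}

\begin{proof}
Taking $i=0$ in \eqref{mom} gives $Q(b)=0$. Integration by parts then gives
$\int_a^bP^iP'Q\,dz=0$ for all $i\geq0$. Summing a geometric series, we find that for
large $|t|$ the function
$$
\frac{Q(z)P'(z)}{P(z)-t}=A(z,t)+\sum_{j}\frac{Q(z_j)}{z-z_j}
$$
has zero integral over $[a,b]$. Here $A\in\C[z,t]$ is the quotient in the division of
$QP'$ by $P-t$, and the $z_j$ are regarded as germs of functions of $t$ by fixing a branch
of $u=t^{1/n}$. Therefore, for suitable branches of the logarithms,
\begin{equation}\label{log}
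\sum_jQ(z_j)\bigl(\log(b-z_j)-\log(a-z_j)\bigr)\quad\text{is a polynomial in }t.
\end{equation}

Let $c$ be one of the numbers $P(a),P(b)$. Continue all the germs to a point close to $c$,
along a path which avoids $P(a)$, $P(b)$, and the critical values of $P$. For
$x\in\{a,b\}$ let $e_x$ be the multiplicity of $x$ as a root of $P(z)-P(x)$, and let $J_x$
be the set of those $j$ for which $z_j\to x$ as $t\to c$. If $P(x)\neq c$, then $J_x$ is
empty. If $P(x)=c$, then $J_x$ has $e_x$ elements, and for $j\in J_x$ the ratio
$(z_j-x)^{e_x}/(t-c)$ has a finite non-zero limit.

Now let $t$ go $N=n!$ times around a small circle centered at $c$. Every $z_j$ returns to
itself. The function $\log(x-z_j)$ increases by $2\pi\sqrt{-1}\,N/e_x$ if $j\in J_x$, and
does not change otherwise. Since the sum in \eqref{log} does not change, we get
\begin{equation}\label{loc}
\frac{N}{e_b}\sum_{j\in J_b}Q(z_j)-\frac{N}{e_a}\sum_{j\in J_a}Q(z_j)=0.
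\end{equation}

Analytic continuation along our path, in either direction, preserves linear relations.
So \eqref{loc} is a relation of $Q$, and it remains true with $R$ in place of $Q$. Let
$t\to c$ in this equality for $R$. If $P(a)=P(b)$, we obtain $R(a)=R(b)$. If
$P(a)\neq P(b)$, the two choices of $c$ give $R(a)=0$ and $R(b)=0$.
\end{proof}

\section{Cyclic groups and permutation groups with a full cycle}

\subsection{Spaces closed under two products}
Let $C$ be a finite cyclic group, written additively. Functions $C\to\C$ have the
pointwise product $fg$ and the convolution $(f*g)(x)=\sum_yf(y)g(x-y)$. We write $\one_X$
for the indicator function of $X\subseteq C$.

Call $f$ {\it radial} if $f(x)$ depends only on the order of $x$. For a subgroup $H$, the
function $\one_H$ is the sum, over the divisors $l$ of $|H|$, of the indicators of the
sets of elements of order $l$. This system of equalities is unitriangular. Hence the
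functions $\one_H$ form a basis of the space of radial functions, and an integer-valued
radial function has integer coordinates in this basis.

For Schur rings the next statement is Muzychuk's theorem \cite{mu}. The two devices in the
proof, passing to level sets and taking a $p$-th power modulo $p$, go back to Schur
\cite{schur} (see \cite[\S\S22--23]{wi}).

\begin{proposition}\label{two}
Let $\cA$ be a vector space of functions $C\to\C$ which is closed under both products.
Then every radial $f\in\cA$ is a linear combination of functions $\one_H$, where $H$ is a
subgroup and $\one_H\in\cA$.
\end{proposition}

\begin{proof}
We use induction on $|C|$, the case $|C|=1$ being trivial. Observe first that
\begin{equation}\label{level}
g\in\cA,\quad S\subseteq\C\setminus\{0\}\quad\Longrightarrow\quad\one_{g^{-1}(S)}\in\cA,
\end{equation}
since by interpolation this indicator is a polynomial in $g$ without constant term. The
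indicators of the level sets of $f$ are radial, so we may assume that $f$ takes only the
values $0$ and $1$. Then $f=\sum_Hc_H\one_H$ with $c_H\in\Z$.

Choose a prime $p$ dividing $|C|$ and an element $y\in C$ of order $p$, and write
$$
f=f_0+f_1,\qquad f_0=\sum_{p\,\nmid\,|H|}c_H\one_H,\qquad
f_1=\sum_{p\,\mid\,|H|}c_H\one_H.
$$
The function $f_0$ vanishes at the elements whose order is divisible by $p$. The function
$f_1$ has period $y$, because every subgroup of order divisible by $p$ contains $y$.

We claim that $f_0\in\cA$. Let $g\in\cA$ be the convolution of $p$ copies of $f$.
Integer-valued functions form a commutative ring under convolution, and
$\one_H*\one_H=|H|\one_H$. Hence, by Fermat's little theorem,
\begin{equation}\label{frob}
g\equiv\sum_Hc_H^p\,|H|^{p-1}\one_H\equiv f_0\pmod p.
\end{equation}
Suppose that $f_0(x)\neq0$. Then the order of $x$ is prime to $p$, so the order of $x+y$
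is divisible by $p$, and $f_0(x+y)=0$. It follows that $f_0(x)=f(x)-f(x+y)$. This is a
non-zero difference of two numbers from $\{0,1\}$, so $f_0(x)=2f(x)-1=\pm1$. In view of
\eqref{frob}, we conclude that $f_0(x)\neq0$ exactly when $p\nmid g(x)$, and that
$$
f_0=2fh-h,\qquad\text{where }\ h=\one_{\{x\,:\,p\,\nmid\,g(x)\}}.
$$
Since $h\in\cA$ by \eqref{level}, the claim follows. Consequently $f_1\in\cA$ as well.

The members of $\cA$ which vanish outside the proper subgroup $pC$ form a space of
functions on $pC$ closed under both products, and $f_0$ is a radial member of this space.
The members of $\cA$ with period $y$ form such a space on $C/\langle y\rangle$ (the two
convolutions differ by the factor $p$), and $f_1$ is a radial member of it. It remains to
apply the induction hypothesis to $f_0$ and to $f_1$.
\end{proof}

\subsection{Invariant subspaces}
Let $G$ be a group of permutations of $\Z_n$ which contains the cycle $j\mapsto j+1$. It
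acts on $\C^n$ by permuting the coordinates. For $f:\Z_n\to\C$ define a matrix $M^f$ by
$M^fw_k=f(k)w_k$, $k\in\Z_n$. Explicitly,
$$
M^f_{i,j}=\frac1n\sum_{k\in\Z_n}f(k)\eps^{k(i-j)}.
$$
Let $\cA(G)$ be the space of all $f$ such that $M^f$ commutes with $G$, that is,
\begin{equation}\label{comm}
M^f_{\sigma(i),\sigma(j)}=M^f_{i,j}\qquad\text{for all }\sigma\in G,\ \ i,j\in\Z_n.
\end{equation}
This space is closed under both products, because
$$
M^{fg}=M^fM^g,\qquad M^{f*g}_{i,j}=n\,M^f_{i,j}M^g_{i,j}.
$$
It is the classical centralizer ring of $G$, with each matrix recorded by its eigenvalues.
The next proposition takes the place of the classification in \cite[Section 3]{pm}.

\begin{proposition}\label{inv}
Let $L\subseteq\Z^n$ be a $G$-invariant set, and let
$$
X=\{k\in\Z_n:\ v\cdot w_k=0\text{ for all }v\in L\}.
$$
Suppose that the residue of an integer $m$ lies in $X$. Then there are a positive common
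divisor $d$ of $m$ and $n$ and a function $f\in\cA(G)$ such that $f(d)=1$ and $f$ vanishes
outside $X\cap d\Z_n$.
\end{proposition}

\begin{proof}
The subspace $V=\{w\in\C^n: v\cdot w=0\text{ for all }v\in L\}$ is $G$-invariant. The
$w_k$ are eigenvectors of the cycle $j\mapsto j+1$ with distinct eigenvalues, so $V$ is
spanned by those $w_k$ which it contains, namely by $w_k$, $k\in X$. Thus $M^{\one_X}$ is
the orthogonal projection onto $V$. As $G$ acts by unitary matrices, this projection
commutes with $G$, and $\one_X\in\cA(G)$.

The equality $v\cdot w_k=0$ means that $\eps^k$ is a root of the integer polynomial
$\sum_{j=0}^{n-1}v_jx^j$. Roots of unity of the same order are conjugate over $\Q$, so
$\one_X$ is radial. By Proposition \ref{two},
$$
\one_X=\sum_{l\in D}c_l\one_{l\Z_n},\qquad c_l\neq0,\qquad\one_{l\Z_n}\in\cA(G),
$$
for some set $D$ of positive divisors of $n$. Since $\one_X(m)\neq0$, some element of $D$
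divides $m$. Let $d$ be the least such element. No other element of $D$ divides $d$, so
$\one_X(d)=c_d\neq0$, that is, $d\in X$. Now take $f=\one_X\one_{d\Z_n}$.
\end{proof}

\section{Construction of reducible solutions}

\subsection{Right factors of $P(z)$}
We return to the notation of the second section. When $f$ is the indicator of a subgroup,
the following lemma and its proof are contained in \cite[Lemma 4.3]{pm}.

\begin{lemma}\label{mult}
Let $f\in\cA(G_P)$, and let $R$ be a polynomial with $R(z_0)=\sum_kr_ku^k$. Then there is
a polynomial $W$ with $W(z_0)=\sum_kf(k)r_ku^k$.
\end{lemma}

\begin{proof}
Applying $M^f$ to the vector in \eqref{exp} and taking the coordinate with index $0$, we
get
$$
\sum_kf(k)r_ku^k=\sum_jM^f_{0,j}R(z_j).
$$
By \eqref{comm}, the right-hand side is fixed by every $\sigma\in G_P$ with $\sigma(0)=0$.
Hence it belongs to $\C(t,z_0)=\C(z_0)$. All the $z_j$ are integral over
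$\C[t]\subseteq\C[z_0]$, so this rational function of $z_0$ is integral over $\C[z_0]$.
It is therefore a polynomial in $z_0$.
\end{proof}

We can now prove statement (B).

\begin{proposition}\label{B}
For every non-constant polynomial $Q$ there is a polynomial $W$ such that $P\in\C[W]$,
$\deg W$ divides $\deg Q$, and $L(Q)\subseteq L(W)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{inv} with $G=G_P$, $L=L(Q)$, and $m=\deg Q$. Its hypothesis holds
by \eqref{crit}, since $m$ is an exponent of $Q$. We obtain $d$ and $f$. Let $W$ be the
polynomial given by Lemma \ref{mult} for this $f$ and $R(z)=z^d$. Since $f(d)=1$, we have
$\deg W=d$, which divides $m$. All the exponents of $W$ lie in $X$ modulo $n$, so
$L(Q)\subseteq L(W)$ by \eqref{crit}.

Let $\cB$ be the algebra of polynomials all of whose exponents are divisible by $d$. It
contains $W$, and it contains $P$ because $d\mid n$. The degree of any non-zero member of
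$\cB$ is divisible by $d$, so its leading term can be cancelled within $\cB$ by a constant
multiple of a power of $W$. By induction on the degree, $\cB=\C[W]$. In particular,
$P\in\C[W]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The ``if'' part holds because \eqref{red} implies \eqref{mom}, and \eqref{mom} is linear
in $q$.

We prove the converse by induction on $m=\deg Q\geq1$. An additive constant can be absorbed
into any $\tilde Q_j$, so we may assume that $Q(a)=0$. Take $W$ as in Proposition \ref{B}.
Then $P\in\C[W]$, and $W(a)=W(b)$ by Proposition \ref{A}. Choose $\lambda\in\C$ so that
$$
Q_1=\lambda\,W^{m/\deg W}
$$
has the same leading term as $Q$. The polynomial $Q_1$ has the required form, and hence
$(Q-Q_1)'$ again satisfies \eqref{mom}. If $Q-Q_1$ is a constant, we absorb it into $Q_1$.
Otherwise $1\leq\deg(Q-Q_1)<m$, and the induction hypothesis applies to $Q-Q_1$. \qed

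\vskip 0.2cm
\noindent{\bf Remark.} The proof also provides a basis of the space of solutions. Call
$m\geq1$ admissible if it is divisible by the degree of a polynomial $W$ with $P\in\C[W]$
and $W(a)=W(b)$, and choose one such $W=W_m$ for each admissible $m$. We have shown that
$\deg Q$ is admissible for every non-zero solution $q=Q'$. Therefore the derivatives of
the polynomials $W_m^{m/\deg W_m}$ form a basis of the space of solutions of \eqref{mom}.
Our argument does not bound the number of reducible summands independently of $P$. Such a
bound is obtained in \cite{pa3} by means of a generalization of the second Ritt theorem.

\end{document}
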